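\documentclass{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title{On the Onset of Bingham Flow in a Pipe of General Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a Bingham fluid starts to flow along a pipe when the pressure gradient exceeds the Cheeger constant of the cross section. With no uniqueness or stability assumption on the Cheeger sets, the flow rate grows quadratically with an explicit coefficient, and the rescaled velocity has a unique limit. For a unique, strictly stable Cheeger set we find the next term, of order $7/3$, and justify Oldroyd's shear layer.
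\end{abstract}

\section{Introduction}

An old problem in viscoplasticity, which goes back to Oldroyd \cite{O} and to Mosolov and Miasnikov \cite{MM65,MM66}, is to describe a Bingham flow near the threshold at which it stops. In a straight pipe with cross section $\Omega$, the steady axial velocity $u_\lambda\ge0$ is the unique minimizer of
\begin{equation}\label{J}
J_\lambda(u):=\int_\Omega \tfrac12|\nabla u|^2+|\nabla u|-\lambda u\,dx,\qquad u\in H^1_0(\Omega)
\end{equation}
(see \cite{DL,G}). Here $\lambda>0$ is the pressure gradient, the viscosity and the yield stress are normalized to one, and $\Omega\subset\R^n$, $n\ge2$, is a bounded open set with Lipschitz boundary. The \emph{flow rate} is $Q(\lambda):=\int_\Omega u_\lambda\,dx$.

The threshold is known \cite{MM65}: $u_\lambda=0$ if and only if $\lambda\le h$, where
\[
h:=\min\{P(E)/|E|:\ E\subset\Omega,\ |E|>0\}
\]
and $P$ is the perimeter in $\R^n$. The minimizers are the \emph{Cheeger sets} of $\Omega$. There may be a continuum of them, but there is a largest one, $C_{\max}$ (see \cite{BCC,CCN}). Let $Z$ be the support of $\chi_{C_{\max}}$. We assume throughout that
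\begin{equation}\label{dom}
\partial\Omega\text{ is of class $C^2$ in a neighborhood of $Z$}.
\end{equation}
This covers all $C^2$ domains. It also covers convex polytopes, because the Cheeger set of a convex body is unique, convex and of class $C^{1,1}$ \cite{AC}, and so it avoids the edges. Let $\Gamma\supset Z\cap\partial\Omega$ be a relatively open $C^2$ part of $\partial\Omega$. Let $\nu$ be its outer normal and $H$ the sum of its principal curvatures, positive for a ball. We set
\[
m:=h-H\quad\text{on }\Gamma,\qquad\qquad \tau:=\lambda-h.
\]

For the unit disc the Buckingham--Reiner formula gives $Q\sim\frac\pi8\tau^2$ as $\tau\to0^+$. For a general cross section, the usual energy estimate gives only $Q=O(\tau)$ (see \cite{G}). Compactness shows that the level sets of any limit point of $u_\lambda/Q(\lambda)$ are Cheeger sets, but it does not say which ones; see \cite{ILR}, and \cite{BCC,KF} for related selection problems. Finer information has been numerical \cite{SR} or formal. Matched asymptotics predict a thin layer along the wall, and a thicker shear layer where the moving plug meets stagnant fluid \cite{BCHHM,O,Piau}. A wall layer around a translating cylinder was studied variationally in \cite{MM74}. To our knowledge, the asymptotic law for $Q$ and the convergence of $u_\lambda/Q(\lambda)$ were open for general cross sections, and Oldroyd's layer had no rigorous derivation.

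The aim of this paper is to settle these questions by an asymptotic development by $\Gamma$-convergence in the sense of \cite{AB}. Functions on $\Omega$ are extended by zero. For $0\le v\in BV(\R^n)$ define the \emph{deficit}
\[
\D(v):=|Dv|(\R^n)-h\int v\,dx,\qquad \D(E):=\D(\chi_E).
\]
If $v$ vanishes outside $\Omega$, then $\D(v)=\int_0^\infty\D(\{v>t\})\,dt\ge0$. Such functions with $\D(v)=0$ form a convex cone $\K$, and almost every level set of $v\in\K$ is null or a Cheeger set. On $L^1(\Omega;[0,\infty))$ let
\[
\F_\tau(v):=\frac{\D(v)}{\tau}+\frac\tau2\int_\Omega|\nabla v|^2dx\quad\text{if }v\in H_0^1(\Omega),\qquad
\F_0(v):=\frac{2\sqrt2}{3}\int_\Gamma m_+^{1/2}(Tv)^{3/2}\quad\text{if }v\in\K,
\]
with the value $\infty$ otherwise. Here $Tv$ is the inner trace, and surface integrals are taken with respect to $\HH^{n-1}$. Since
\begin{equation}\label{scale}
J_{h+\tau}(\tau^2v)=\tau^3\G_\tau(v),\qquad \G_\tau(v):=\F_\tau(v)-\int_\Omega v\,dx,
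\end{equation}
the function $v_\tau:=\tau^{-2}u_{h+\tau}$ minimizes $\G_\tau$. We define $\G_0$ in the same way from $\F_0$.

\begin{theorem}\label{thm:onset}
Assume \eqref{dom}. Then $\F_\tau$ $\Gamma$-converges to $\F_0$ as $\tau\to0^+$. The functional $\G_0$ has exactly one minimizer $v_*$, its positivity set is $C_{\max}$, and
\[
v_\tau\to v_*\ \text{ in }L^1(\Omega),\qquad Q(h+\tau)=\tau^2\int_\Omega v_*\,dx+o(\tau^2).
\]
If there is only one Cheeger set $C$, then $v_*=U\chi_C$, where
\begin{equation}\label{U}
U:=\frac{|C|^2}{2\beta^2},\qquad \beta:=\int_{\partial^*C\cap\partial\Omega}\sqrt{h-H}>0.
\end{equation}
\end{theorem}

The Cheeger sets may be singular, degenerate or non-isolated. The limit need not be a single plug. For instance, suppose that the Cheeger sets are two sets with disjoint closures, together with their union. Then each of the two moves with its own speed \eqref{U}.

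For the next term we assume that the Cheeger set $C$ is unique. We write $K:=\partial C\cap\partial\Omega$ and $\Sigma:=\partial C\cap\Omega$, and we let $\nu$ and $A$ be the outer normal and the shape operator of $\partial C$. We require that
\begin{align}
&\partial C\text{ is of class }C^{1,1},\text{ and }\partial\Omega\text{ is of class $C^3$ near }K,\label{h1}\\
&m>0\text{ on }K,\text{ and }\Sigma\text{ has Lipschitz boundary in }\partial C,\label{h2}\\
&\St(f):=\int_\Sigma|\nabla f|^2-|A|^2f^2>0\quad\text{for all }f\in H_0^1(\Sigma)\setminus\{0\}.\label{h3}
\end{align}
Let $\varphi$ be the minimizer of $\St(\varphi)+3\int_\Sigma\varphi^{-1}$ among nonnegative functions in $H^1_0(\Sigma)$ (see Lemma \ref{lem:hardy}). Its Euler--Lagrange equation is $-\Delta_\Sigma\varphi-|A|^2\varphi=\frac32\varphi^{-2}$. Put
\[
\gamma:=\int_\Sigma\varphi^{-1},\qquad b:=U^{1/3}\varphi,\qquad \sigma_*(y,z):=\frac{3U}{4b(y)}\Big(1-\frac{z^2}{b(y)^2}\Big)_+ .
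\]

\begin{theorem}\label{thm:oldroyd}
Assume that the Cheeger set is unique and that \eqref{h1}--\eqref{h3} hold. Then
\begin{align}
Q(h+\tau)&=|C|U\tau^2-\tfrac32\gamma U^{5/3}\tau^{7/3}+o(\tau^{7/3}),\label{Q2}\\
\min J_{h+\tau}&=-\tfrac13|C|U\tau^3+\tfrac9{20}\gamma U^{5/3}\tau^{10/3}+o(\tau^{10/3}).\label{E2}
\end{align}
Moreover, the functions $W_\tau(y,z):=v_\tau(y+\tau^{2/3}z\nu(y))$ satisfy
\begin{equation}\label{profile}
\partial_zW_\tau\to-\sigma_*\quad\text{in }L^2(\Sigma\times(-R,R))\text{ for every }R>0.
\end{equation}
\end{theorem}

Thus the velocity across the free layer is asymptotically cubic, as in the formal theory of \cite{BCHHM,O}. For a convex polygon, $\Sigma$ consists of arcs of radius $1/h$ that are shorter than half circles \cite{KL}, so \eqref{h3} follows from Wirtinger's inequality. Hence Theorem \ref{thm:oldroyd} applies whenever no side is touched at just one point, and in particular to all triangles, rectangles and regular polygons. For the unit square,
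\[
h=2+\sqrt\pi,\qquad U=\frac1{8h},\qquad |C|U=\frac{\sqrt\pi}{4h^2}.
\]

Theorem \ref{thm:onset} also has a consequence for the unsteady problem
\begin{equation}\label{flow}
\partial_tu+\partial J_{\lambda(t)}(u)\ni0\quad\text{in }L^2(\Omega),\qquad u(0)=u_0,
\end{equation}
understood as in \cite{Br}. For constant $\lambda<h$ the fluid stops in finite time, but the classical bound on that time \cite{G,HMP} diverges as $\lambda\to h$. We show that the fluid stops even at the critical pressure gradient.

\begin{theorem}\label{thm:stop}
Let $n=2$ and assume \eqref{dom}. There is $T_\Omega>0$ such that, for every measurable $\lambda(\cdot)$ with $|\lambda(t)|\le h$ and every $u_0\in L^2(\Omega)$, the solution of \eqref{flow} vanishes for $t\ge T_\Omega\|u_0\|_{L^2}^{1/2}$.
\end{theorem}

Below, $c$ and $c'$ denote positive constants that may change from line to line and do not depend on $\tau$.

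\section{Localized Isoperimetric Functions}

The lower bounds rest on an idea that Leoni and Murray \cite{LM17}, following Murray and Rinaldi \cite{MR}, used for the Cahn--Hilliard functional (see also \cite{LM16}). A global isoperimetric function cannot distinguish between different minimizers. They therefore restrict it to sets near one minimizer, and show that its one-sided slopes tend to the curvature of that minimizer as the neighborhood shrinks. We do the same near each Cheeger set. Our problem has layers of two thicknesses, so we also weight the volume according to its position.

We first collect some facts on variations. Let $E\subset\Omega$ have finite perimeter and let $Y\in C^1_c(\R^n;\R^n)$. By the area formula (see \cite[Chapter 17]{Ma}),
\begin{equation}\label{var}
\begin{gathered}
\D\big((\id+\tau Y)^{\pm1}(E)\big)=\D(E)\pm\tau\,\delta\D(E)[Y]+o(\tau),\\
\delta\D(E)[Y]:=\int_{\partial^*E}\operatorname{div}Y-\nu_E\cdot\nabla Y\nu_E-hY\cdot\nu_E.
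\end{gathered}
\end{equation}
The error is uniform when $P(E)$ is bounded and $Y$ ranges in a compact subset of $C^1$.

Let $d$ be the signed distance from $\partial\Omega$, negative in $\Omega$, and let $\pi$ be the nearest point projection onto $\partial\Omega$. Near $\Gamma$ the function $d$ is $C^2$, and $\Delta d=H$ on $\Gamma$. Suppose that $F$ has finite perimeter and that $F\setminus\Omega$ lies in a compact subset of this neighborhood. The divergence theorem for $\nabla d$ on $F\setminus\Omega$ gives
\begin{equation}\label{cut}
P(F\cap\Omega)\le P(F)-\int_{F\setminus\Omega}\Delta d\,dx.
\end{equation}

\begin{lemma}\label{lem:cheeger}
There is $c>0$ such that every Cheeger set $C$, with $K_C:=\partial^*C\cap\partial\Omega$, satisfies $|C|\ge c$, $P(C;B_r)\le r^{n-1}/c$ for all balls of radius $r\le1$, and
\begin{equation}\label{first}
\delta\D(C)[Y]=-\int_{K_C}m\,Y\cdot\nu,\qquad m\ge0\text{ a.e. on }K_C,\qquad\int_{K_C}m\ge c|C|.
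\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from the isoperimetric inequality and from $\D(C\setminus B_r)\ge\D(C)$.

By \eqref{cut} and the inequality $\D(F\cap\Omega)\ge\D(C)$, the set $C$ is a $(\Lambda,r_0)$-perimeter minimizer in a neighborhood of $Z$. Hence its distributional mean curvature $H_C$ is bounded and $\partial^*C$ is a $C^{1,\alpha}$ hypersurface \cite[Part III]{Ma}. By elliptic regularity $\partial^*C$ is locally a $W^{2,2}$ graph (see also \cite{CCN}). Inside $\Omega$ we have $H_C=h$. The Hessians of two $W^{2,2}$ functions agree a.e.\ on their coincidence set, so $H_C=H$ a.e.\ on $K_C$. This proves the identity in \eqref{first}.

Inward variations are admissible, and so $m\ge0$ a.e.\ on $K_C$. Finally, taking $Y(x)=x$ near $\overline\Omega$ gives
\[
\int_{K_C}m\,x\cdot\nu=nh|C|-(n-1)P(C)=h|C|,
\]
which implies the last bound.
\end{proof}

Let $v\in\K$ and integrate over its level sets. We find that $v$ is bounded and supported in $Z$, that $|Dv|(B_r)\le c'\|v\|_\infty r^{n-1}$ for $r\le1$, and that
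\begin{equation}\label{cone}
Tv=\int_0^\infty\chi_{K_{\{v>t\}}}dt,\qquad m\,Tv\ge0,\qquad \int_\Gamma m\,Tv\ge c\int_\Omega v\,dx.
\end{equation}

Now fix $0\le\zeta\in C_c^1(\Gamma)$ with $m>0$ on its support, and consider the layer
\[
L_\tau:=\{y-s\nu(y):\ y\in\Gamma,\ 0<s<\tau\zeta(y)\}.
\]
For a Cheeger set $C$ and $\delta>0$, the \emph{localized isoperimetric function} is
\begin{equation}\label{I}
\I^{C,\delta}(\tau):=\inf\Big\{\D(E)+\int_{E\cap L_\tau}m\circ\pi\,dx:\ E\subset\Omega,\ |E\triangle C|\le\delta\Big\}.
\end{equation}
Without the last constraint the infimum would be zero. With it, the slope at the origin detects the contact set of $C$.

\begin{proposition}\label{prop:slope}
For every Cheeger set $C$,
\[
\lim_{\delta\to0^+}\liminf_{\tau\to0^+}\frac{\I^{C,\delta}(\tau)}{\tau}=\int_{K_C}m\zeta.
\]
\end{proposition}

\begin{proof}
The limit in $\delta$ exists by monotonicity. The choice $E=C$ and the trace theorem give the inequality $\le$.

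For the converse, choose $\tau_j\to0$ and $E_j\to C$ in $L^1$ along which the quantity minimized in \eqref{I}, divided by $\tau_j$, tends to the left-hand side. Then $\D(E_j)\to0$, and so $P(E_j)\to P(C)$.

Let $X:=(\zeta\circ\pi)\vartheta(d)\nabla d$, where $\vartheta$ is a cutoff with small support that equals one near zero. Put $F_j:=(\id+\tau_jX)(E_j)$. Up to a null set, $F_j\setminus\Omega$ is the image of $E_j\cap L_{\tau_j}$, and this set has measure $O(\tau_j)$. Hence, by \eqref{cut} and \eqref{var},
\begin{align*}
0\le\D(F_j\cap\Omega)&\le\D(F_j)+\int_{F_j\setminus\Omega}(h-\Delta d)\,dx\\
&=\D(E_j)+\tau_j\,\delta\D(E_j)[X]+\int_{E_j\cap L_{\tau_j}}m\circ\pi\,dx+o(\tau_j).
\end{align*}
By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} and \eqref{first},
\[
\delta\D(E_j)[X]\to\delta\D(C)[X]=-\int_{K_C}m\zeta.
\]
It remains to divide by $\tau_j$.
\end{proof}

In the rest of this section $C$ satisfies \eqref{h1}--\eqref{h3}. We set $m:=0$ on $\Sigma$, so that $\operatorname{tr}A=h-m$ a.e.\ on $\partial C$.

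For small $s_0$ the map $(y,s)\mapsto y+s\nu(y)$ is bi-Lipschitz from $\partial C\times(-s_0,s_0)$ onto a tube $N$, with Jacobian $\det(I+sA)=1+O(|s|)$. Points with $y\in K$ and $s\ge0$ lie outside $\Omega$. For a Lipschitz function $f$ on $\partial C$ with $|f|<s_0$, put
\[
E_f:=(C\setminus N)\cup\{y+s\nu(y):-s_0<s<f(y)\}.
\]
Then
\begin{align*}
P(E_f)&=\int_{\partial C}\det(I+fA)\sqrt{1+|(I+fA)^{-1}\nabla f|^2},\\
|E_f|&=|C|+\int_{\partial C}\int_0^f\det(I+sA)\,ds.
\end{align*}
If $E_f\subset\Omega$, then $f\le0$ on $K$, and Taylor's formula yields
\begin{equation}\label{graph}
\D(E_f)=\int_Km|f|+\frac12\int_{\partial C}\big(|\nabla f|^2-(|A|^2+m\operatorname{tr}A)f^2\big)+O\big(\|f\|_{W^{1,\infty}}\|f\|_{H^1}^2\big).
\end{equation}

\begin{proposition}\label{prop:quad}
Let $\e\in(0,1)$ and let $q\in L^\infty(\Sigma)$ satisfy $\operatorname{ess\,inf}q>0$ and $\int_\Sigma qf^2\le(1-\e)\St(f)$ for all $f\in H^1_0(\Sigma)$. Then there are $M>0$, $s_0\le1/(2M)$ and $\delta>0$ such that
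\begin{equation}\label{quad}
\D(E)\ge\int_{E\triangle C}g\,dx\ge c|E\triangle C|^2\qquad\text{whenever }E\subset\Omega,\ |E\triangle C|\le2\delta.
\end{equation}
Here $g:=1$ outside $N$, and in $N$
\[
g(y+s\nu(y))\det(I+sA(y)):=\begin{cases}m(y)(1-M|s|)&\text{if }y\in K,\\ q(y)|s|&\text{if }y\in\Sigma.\end{cases}
\]
\end{proposition}

\begin{proof}
The second inequality holds because $g\ge c\min\{1,\operatorname{dist}(\cdot,\partial C)\}$. For the first one, write $\Psi(E):=\int_{E\triangle C}g\,dx$ and set $q:=0$ on $K$.

{\bf Step 1.} We claim that, for $M$ large and all $f\in H^1(\partial C)$,
\begin{equation}\label{coerc}
\int_{\partial C}|\nabla f|^2-(|A|^2+q)f^2+m(M-\operatorname{tr}A)f^2\ge c\|f\|_{H^1}^2.
\end{equation}
If not, there are $M_j\to\infty$ and $f_j$ with $\|f_j\|_{H^1}=1$ for which the left-hand side is at most $o(1)$. A weak limit $f$ vanishes a.e.\ on $K$, so $f\in H^1_0(\Sigma)$ by \eqref{h2}. Also $f\ne0$, since otherwise $\|\nabla f_j\|_{L^2}\to1$ while the negative terms tend to zero. By lower semicontinuity $\St(f)\le\int_\Sigma qf^2\le(1-\e)\St(f)$, which contradicts \eqref{h3}.

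Fix such an $M$, and then $s_0$. We have $\Psi(E_f)=\int_{\partial C}m|f|-\frac M2mf^2+\frac12qf^2$. So \eqref{graph} and \eqref{coerc} give $\D(E_f)\ge\Psi(E_f)$ whenever $E_f\subset\Omega$ and $\|f\|_{W^{1,\infty}}$ is small.

{\bf Step 2.} We reduce to graphs by the penalization method of \cite{AFM,CL}. Suppose that $E_j\subset\Omega$, $\delta_j:=|E_j\triangle C|\to0$ and $\D(E_j)<\Psi(E_j)$. Let $F_j$ minimize
\[
\D(F)-\Psi(F)+2\|g\|_\infty\big(|F\triangle C|-\delta_j\big)_+
\]
among subsets of $\Omega$. The minimum is negative. Therefore $\D(F_j)<\Psi(F_j)$ and $|F_j\triangle C|\le2\delta_j$.

All terms other than the perimeter are Lipschitz in $L^1$, uniformly in $j$. Comparison with $F_j\setminus B_r$ thus gives a uniform lower volume density bound, so the support of $F_j$ eventually lies in any given neighborhood of $\overline C$. In a fixed neighborhood of $\overline C$, \eqref{cut} shows that the sets $F_j$ are $(\Lambda,r_0)$-perimeter minimizers with uniform constants.

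When such minimizers converge in $L^1$ to a set of class $C^1$, their boundaries are eventually $C^1$ and converge uniformly together with their normals \cite[Theorems 21.14, 26.3 and 26.6]{Ma}. Hence $F_j=E_{f_j}$ with $\|f_j\|_{W^{1,\infty}}\to0$, in contradiction with Step 1.
\end{proof}

\section{Boundary Layers and Weighted Problems}

The previous section reduces the lower bounds to problems on normal segments. The weight is constant at the wall and linear across the free boundary.

\begin{lemma}\label{lem:1d}
(i) If $m,\zeta>0$ and $w\in H^1(0,\tau\zeta)$ with $w(0)=0$, then
\[
\frac m\tau\int_0^{\tau\zeta}w\,ds\le\frac\tau2\int_0^{\tau\zeta}|w'|^2ds+\frac{m^2\zeta^3}6.
\]
Moreover, $\max_{\zeta\ge0}\big(m\zeta V-m^2\zeta^3/6\big)=\frac{2\sqrt2}3m^{1/2}V^{3/2}$ for $V\ge0$, attained at $\zeta=\sqrt{2V/m}$.

(ii) Let $q,V>0$, $\ell:=(3V/(2q))^{1/3}$ and $\sigma(z):=\frac q2(\ell^2-z^2)_+$. If $R\ge\ell$ and $w\in H^1(-R,R)$, then
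\[
\int_{-R}^Rq|z|\,|w-V\chi_{\{z<0\}}|+\tfrac12|w'|^2\,dz\ge\tfrac3{10}\big(\tfrac32\big)^{2/3}q^{1/3}V^{5/3}+\tfrac12\int_{-R}^R(w'+\sigma)^2dz.
\]
\end{lemma}

\begin{proof}
For (i), write $\int_0^{\tau\zeta} w=\int_0^{\tau\zeta}(\tau\zeta-s)w'$ and use Young's inequality. The maximum is found by differentiation.

In (ii), the integral of the first term is at least
\[
\int_{-\ell}^\ell qz\,(w-V\chi_{\{z<0\}})\,dz=\tfrac12Vq\ell^2+\int_{-\ell}^\ell\sigma w'\,dz.
\]
Complete the square and use $\frac12\int\sigma^2=\frac2{15}q^2\ell^5=\frac15Vq\ell^2$.
\end{proof}

The next lemma provides the optimal weight $q$.

\begin{lemma}\label{lem:hardy}
Assume \eqref{h1}--\eqref{h3}. The minimizer $\varphi$ exists and is unique, $\gamma<\infty$, and $\St(\varphi)=\frac32\gamma$. With $q_*:=\frac32\varphi^{-3}$,
\begin{equation}\label{hardy}
\int_\Sigma q_*f^2\le\St(f)\qquad\text{for all }f\in H^1_0(\Sigma).
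\end{equation}
\end{lemma}

\begin{proof}
By \eqref{h3} and Rellich's theorem, $\St\ge c_0\|\cdot\|_{H^1}^2$ on $H^1_0(\Sigma)$ for some $c_0>0$. By \eqref{h2}, the function
\begin{equation}\label{phi0}
\varphi_0:=\operatorname{dist}(\cdot,K)^{2/3}
\end{equation}
belongs to $H^1_0(\Sigma)$, and $1/\varphi_0\in L^1(\Sigma)$. The direct method and strict convexity give existence and uniqueness. Comparison with multiples of $\varphi$ gives $\St(\varphi)=\frac32\gamma$.

One-sided variations show that the bilinear form of $\St$ satisfies $\St(\varphi,\xi)\ge\frac32\int_\Sigma\xi\varphi^{-2}$ for $0\le\xi\in H^1_0(\Sigma)$. Take $\xi=f^2/(\varphi+\theta)$, where $\theta>0$ and $f$ is Lipschitz with compact support. Picone's inequality $\nabla\varphi\cdot\nabla\xi\le|\nabla f|^2$ and the limit $\theta\to0$ give \eqref{hardy} for such $f$. The general case follows by density and Fatou's lemma.
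\end{proof}

In particular, for $\e\in(0,\frac12)$ Proposition \ref{prop:quad} applies to
\begin{equation}\label{qe}
q_\e:=(1-2\e)\min\{q_*,1/\e\}+\e c_0.
\end{equation}

We now construct the wall layer for an arbitrary element of $\K$. Its level sets need not be smooth or isolated, so we average small deformations instead of using graphs.

\begin{proposition}\label{prop:limsup}
For every $v\in\K$ there are $w_\tau\to v$ in $L^1$ with $\limsup_{\tau\to0^+}\F_\tau(w_\tau)\le\F_0(v)$.
\end{proposition}

\begin{proof}
Fix $\kappa>0$ and a positive $\zeta\in C^1(\Gamma)$. Let $X\in C^1_c(\R^n;\R^n)$ equal $(\zeta\circ\pi)\nabla d$ near $Z\cap\partial\Omega$. Choose $0<a_0<\kappa\min_{Z\cap\partial\Omega}\zeta$, and a $C^1$ function $a\ge a_0$ that equals $a_0$ outside a compact subset of $\Omega$. Let $\varrho$ be a radial mollifier supported in the unit ball, and $\varrho_t:=t^{-n}\varrho(\cdot/t)$. Define
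\[
w_\tau(x):=\int_0^1\int_{B_1}v\big(x+\tau Y_{r,z}(x)\big)\varrho(z)\,dz\;2(1-r)\,dr,\qquad Y_{r,z}:=(r+\kappa)X+az.
\]
Then $w_\tau\in C^1(\R^n)$ and $w_\tau\to v$ in $L^1$. For small $\tau$, the choice of $a_0$ ensures that $x+\tau Y_{r,z}(x)\notin Z$ whenever $x\notin\Omega$. Hence $w_\tau\in H_0^1(\Omega)$.

{\bf Step 1.} We apply \eqref{var} and \eqref{first} to the level sets of $v$; only the values of $Y_{r,z}$ near $Z$ matter. The variables $r$ and $z$ have means $1/3$ and $0$. By the convexity of $\D$,
\begin{equation}\label{Dw}
\D(w_\tau)\le\tau\big(\tfrac13+\kappa\big)\int_\Gamma m\zeta\,Tv+o(\tau).
\end{equation}

{\bf Step 2.} Both $|\nabla_x(v*\varrho_t)|$ and $|\partial_t(v*\varrho_t)|$ are at most $|Dv|*\varrho_t$. The chain rule therefore gives
\begin{gather*}
|\nabla w_\tau(x)|\le(1+O(\tau))\int k_\tau(x,y)\,d|Dv|(y),\\
k_\tau(x,y):=\int_0^1\varrho_{\tau a(x)}\big(x+\tau(r+\kappa)X(x)-y\big)\,2(1-r)\,dr.
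\end{gather*}
The kernel vanishes unless $|x-y|=O(\tau)$, and $\int k_\tau(x,y)\,dx\to1$ uniformly in $y$. Split $\int k_\tau\,d|Dv|$ as $G_1+G_2$, where $G_1$ comes from the measure $Tv\,\HH^{n-1}$ on $\partial\Omega$ and $G_2$ comes from the restriction of $|Dv|$ to $\Omega$.

The bound on $|Dv|(B_r)$ yields $G_2\le c_1/(\tau a)$, with $c_1$ independent of $a$. Hence
\begin{equation}\label{G2}
\limsup_{\tau\to0^+}\tau\int G_2^2\,dx\le c_1\int_\Omega\frac{d|Dv|}{a}.
\end{equation}

To estimate $G_1$, let $N_\tau(x):=\int_{\partial\Omega}k_\tau(x,y)\,d\HH^{n-1}(y)$. By the Cauchy--Schwarz inequality,
\[
\tau\int G_1^2\,dx\le\int_\Gamma(Tv(y))^2\int k_\tau(x,y)\,\tau N_\tau(x)\,dx\,d\HH^{n-1}(y).
\]
Put $x=y+\tau\xi$ with $y\in Z\cap\partial\Omega$. Uniformly in $y$ and in bounded $\xi$, the function $\tau^nk_\tau(x,y)$ converges to
\[
\int_0^1\varrho_{a_0}\big(\xi+(r+\kappa)\zeta(y)\nu(y)\big)\,2(1-r)\,dr.
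\]
Let $\bar k_y$ be the marginal of this density in the variable $\xi\cdot\nu(y)$. The rescaled boundary converges in $C^1$ to its tangent plane, so $\tau N_\tau(x)\to\bar k_y(\xi\cdot\nu(y))$ uniformly. The inner integral above thus tends to $\int_\R\bar k_y^2$.

Now $\bar k_y$ is the convolution of a probability density with the density of $-(r+\kappa)\zeta(y)$. Therefore $\int_\R\bar k_y^2\le\zeta(y)^{-1}\int_0^14(1-r)^2dr$, and
\begin{equation}\label{G1}
\limsup_{\tau\to0^+}\tau\int G_1^2\,dx\le\int_\Gamma\frac{4(Tv)^2}{3\zeta}.
\end{equation}

{\bf Step 3.} Keep $a_0$ fixed and let $a$ increase to infinity pointwise in $\Omega$. The right-hand side of \eqref{G2} tends to zero. Then let $\kappa\to0$. By \eqref{Dw}--\eqref{G1}, the $\Gamma$-$\limsup$ at $v$ is at most
\[
\int_\Gamma\frac{m\zeta\,Tv}3+\frac{2(Tv)^2}{3\zeta}.
\]
Recall that $Tv$ is bounded and $m\,Tv\ge0$. Truncate $\sqrt{2Tv/m}$ from above and below, and approximate the result boundedly a.e.\ by $C^1$ functions $\zeta$. This shows that the infimum of the last integral is $\F_0(v)$.
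\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:onset}]
{\bf Step 1.} In view of Proposition \ref{prop:limsup}, for the $\Gamma$-convergence we need only the $\liminf$ inequality. Let $\tau_j\to0$ and $v_j\to v$ in $L^1$, with $\F_{\tau_j}(v_j)$ bounded. Then $\D(v_j)\to0$, and $v\in\K$ by lower semicontinuity.

Fix $\zeta$ as in \eqref{I}. For a.e.\ $t>0$ the sets $\{v_j>t\}$ converge in $L^1$ to $\{v>t\}$, which is null or a Cheeger set. The quantity minimized in \eqref{I} is nonnegative. So the coarea formula, Fatou's lemma, Proposition \ref{prop:slope} and \eqref{cone} give
\[
\liminf_{j\to\infty}\frac1{\tau_j}\Big(\D(v_j)+\int_{L_{\tau_j}}(m\circ\pi)v_j\,dx\Big)\ge\int_0^\infty\int_{K_{\{v>t\}}}m\zeta\;dt=\int_\Gamma m\zeta\,Tv.
\]
Apply Lemma \ref{lem:1d}(i) on almost every normal segment of $L_{\tau_j}$, where the Jacobian is $1+O(\tau_j)$. We obtain
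\[
\liminf_{j\to\infty}\F_{\tau_j}(v_j)\ge\int_\Gamma m\zeta\,Tv-\frac{m^2\zeta^3}6.
\]
By Lemma \ref{lem:1d}(i) and approximation, the supremum of the right-hand side over $\zeta$ is $\F_0(v)$.

{\bf Step 2.} We claim that
\begin{equation}\label{rem}
J_h(u)\ge c\Big(\int_\Omega u\,dx\Big)^{3/2}\qquad\text{for all }0\le u\in H^1_0(\Omega).
\end{equation}
Otherwise there are $u_j$ with $\int u_j=:\tau_j^2>0$ and $J_h(u_j)=o(\tau_j^3)$. Poincar\'e's inequality gives $J_h(u_j)\ge c\tau_j^4$, so $\tau_j\to0$. The functions $v_j:=u_j/\tau_j^2$ have integral one and satisfy $\F_{\tau_j}(v_j)=\tau_j^{-3}J_h(u_j)\to0$. They are therefore bounded in $BV$. By Step 1, a limit point $v$ has $\int v=1$ and $\F_0(v)=0$. This contradicts \eqref{cone}.

{\bf Step 3.} By \eqref{rem} and the inequality $\G_\tau(v_\tau)\le0$,
\[
c\Big(\int v_\tau\Big)^{3/2}\le\F_\tau(v_\tau)\le\int v_\tau.
\]
Hence $\int v_\tau$ and $\F_\tau(v_\tau)$ are bounded, and $v_\tau$ is bounded in $BV$. Every limit point of $v_\tau$ minimizes $\G_0$.

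Let $v_1$ and $v_2$ be minimizers of $\G_0$. By strict convexity, $Tv_1=Tv_2$ a.e.\ on $\{m>0\}$. Since $\D(v_1\vee v_2)+\D(v_1\wedge v_2)\le\D(v_1)+\D(v_2)$, the maximum $v_1\vee v_2$ belongs to $\K$, and it has the same value of $\F_0$. Minimality forces $\int v_1\vee v_2\le\int v_i$ for $i=1,2$, so $v_1=v_2$. Thus the minimizer $v_*$ is unique and $v_\tau\to v_*$.

Clearly $\{v_*>0\}\subset C_{\max}$. Replace $v_*$ by $v_*\vee s\chi_{C_{\max}}$, with $s>0$. This raises $\F_0$ by $O(s^{3/2})$ and raises the integral by at least $s|C_{\max}\cap\{v_*=0\}|$. Letting $s\to0$ shows that $v_*>0$ a.e.\ in $C_{\max}$.

Finally, if $C$ is the only Cheeger set, then $\K=\{V\chi_C:V\ge0\}$ and
\begin{equation}\label{G0}
\G_0(V\chi_C)=\tfrac{2\sqrt2}3\beta V^{3/2}-|C|V\ge-\tfrac13|C|U,
\end{equation}
with equality only at $V=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oldroyd}]
Write $v:=v_\tau$. From the previous proof,
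\[
\D(v)=O(\tau),\qquad\|\nabla v\|_{L^1}=O(1),\qquad\|\nabla v\|_{L^2}^2=O(1/\tau).
\]

{\bf Step 1. Test functions.} Let $\omega$ and $p$ be increasing absolutely continuous functions on $[0,1]$, with $\omega(0)=0$ and $\omega'\ge\frac12$. Let $\zeta>0$ be Lipschitz on $\partial C$, let $\varphi_1\ge0$ be Lipschitz with compact support in $\Sigma$, and let $0<\eta\le\frac12\min\zeta$. With $\varphi_0$ as in \eqref{phi0}, set
\[
f_t:=-\tau\zeta\omega(t)-\tau^{2/3}\big(p(t)\varphi_1+\eta t(\varphi_0-\tau^{1/3})_+\big),\qquad t\in[0,1].
\]
Then $\|f_t\|_\infty+\|f_t\|_{H^1}=O(\tau^{2/3})$ and $\|\nabla f_t\|_\infty=O(\tau^{1/2})$. Also $-\partial_tf_t\ge c\tau$, and
\begin{equation}\label{thick}
-\partial_tf_t=\tau\zeta\omega'\ \text{ on }K,\qquad-\partial_tf_t\ge\tau^{2/3}(p'\varphi_1+\eta\varphi_0)\ \text{ on }\Sigma.
\end{equation}
Outside the support of $\varphi_1$ we have $f_t\le0$, so $E_{f_t}\subset\Omega$ for small $\tau$.

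Let $\psi$ be the function with values in $[0,1]$ whose level sets are $\{\psi>t\}=E_{f_t}$ for $0<t<1$. It is Lipschitz and belongs to $H^1_0(\Omega)$, and $\int\psi=|C|+O(\tau^{2/3})$. On $\partial E_{f_t}$ its derivative along the normal segment is $1/\partial_tf_t$. The orthogonal component of its gradient is $O(|\nabla f_t|/|\partial_tf_t|)$. By \eqref{graph},
\begin{equation}\label{Dpsi}
\frac{\D(\psi)}\tau=\int_0^1\omega\,dt\int_Km\zeta+\frac{\tau^{1/3}}2\int_0^1\St(p\varphi_1+\eta t\varphi_0)\,dt+o(\tau^{1/3}).
\end{equation}

We shall let first $\tau\to0$, then $\varphi_1\to b$ in $H^1$ and a.e., and then $\eta\to0$. The second limit is justified by dominated convergence, because $1/\varphi_0\in L^1(\Sigma)$.

To bound the energy, take $\zeta=\sqrt{2U/m}$ on $K$, which is Lipschitz by \eqref{h1} and \eqref{h2}. Take $\omega(t)=1-\sqrt{1-t}$, and let $p$ be the inverse of the distribution function of the density $\frac34(1-z^2)_+$. Then
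\[
\int_0^1\omega=\tfrac13,\qquad\int_0^1\frac1{\omega'}=\tfrac43,\qquad\int_0^1p^2=\tfrac15,\qquad\int_0^1\frac1{p'}=\tfrac35.
\]
Moreover, $\int|\nabla\psi|^2=(1+O(\tau^{2/3}))\int_0^1\int_{\partial C}|\partial_tf_t|^{-1}dt$. Test $\G_\tau$ with $U\psi$ and use \eqref{thick} and \eqref{Dpsi}. The terms on $K$ add up to $\F_0(U\chi_C)+O(\tau^{2/3})$. In the limits just described we obtain
\begin{equation}\label{upper}
\limsup_{\tau\to0^+}\frac{\G_\tau(v)+\frac13|C|U}{\tau^{1/3}}\le\frac U{10}\St(b)+\frac{3U^2}{10}\int_\Sigma\frac1b=\frac9{20}\gamma U^{5/3}.
\end{equation}

{\bf Step 2. Localization of the level sets.} Fix $0<\delta<|C|/2$. The isoperimetric inequality, compactness and the uniqueness of $C$ give $c_\delta>0$ such that $\D(E)\ge c_\delta|E|$ whenever $E\subset\Omega$ and $|E\triangle C|>\delta$.

Let $t_1$ and $t_2$ be the infimum and the supremum of the levels $t>0$ with $|\{v>t\}\triangle C|\le\delta$. Such levels exist for small $\tau$ by Theorem \ref{thm:onset}. Level sets are nested, so all those with $t_1<t<t_2$ are within $2\delta$ of $C$; compare \cite[Proposition 2.1]{LM17}. If $\tau<c_\delta$, the remaining levels contribute a nonnegative amount to $\D(v)/\tau-\int v$. Hence replacing $v$ by $\min\{(v-t_1)_+,t_2-t_1\}$ does not increase $\G_\tau$, and by uniqueness this function equals $v$.

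It follows that $U_\tau:=\operatorname{ess\,sup}v$ is finite and that $|\{v>t\}\triangle C|\le2\delta$ for all $0<t<U_\tau$. Since $\delta$ is arbitrary and $\int v\to U|C|$, we have $U_\tau\to U$.

Fix $\e$ and apply Proposition \ref{prop:quad}, with the weight \eqref{qe}, to every level set. Let $\Theta$ be increasing and absolutely continuous on $[0,U_\tau]$, with $\Theta(0)=0$. Integration over the levels and Jensen's inequality give, for small $\tau$,
\begin{equation}\label{levels}
\D(\Theta(v))\ge\int g\,|\Theta(v)-\Theta(U_\tau)\chi_C|\,dx\ge\frac{c}{\Theta(U_\tau)}\,\|\Theta(v)-\Theta(U_\tau)\chi_C\|_{L^1}^2.
\end{equation}
The choice $\Theta(t)=t$ yields
\begin{equation}\label{mass}
\int v\,dx=U_\tau|C|+O(\tau^{1/2}).
\end{equation}

{\bf Step 3. Energy and profile.} We insert \eqref{levels}, with $\Theta(t)=t$, into $\F_\tau(v)$ and work on normal segments. For $y\in K$ we use Lemma \ref{lem:1d}(i) with $V=U_\tau$ and $\zeta=\sqrt{2U_\tau/m(y)}$. For $y\in\Sigma$ we use Lemma \ref{lem:1d}(ii) for $w=W_\tau(y,\cdot)$, with $V=U_\tau$ and $q=q_\e(y)$. We call the corresponding parabola $\sigma_{\e,\tau}(y,\cdot)$. Since $q_\e\ge\e c_0$, any sufficiently large $R$ is allowed.

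On these segments the Jacobian and the factor $1-M|s|$ equal $1+O(\tau^{2/3})$, and $\F_\tau(v)$ is bounded. Using \eqref{mass} and \eqref{G0} we get
\[
\frac{\G_\tau(v)+\frac13|C|U}{\tau^{1/3}}\ge\tfrac3{10}\big(\tfrac32\big)^{2/3}U^{5/3}\int_\Sigma q_\e^{1/3}+\frac12\int_\Sigma\int_{-R}^R(\partial_zW_\tau+\sigma_{\e,\tau})^2dz-o(1).
\]
As $\e\to0$, the first term on the right tends to $\frac9{20}\gamma U^{5/3}$. Together with \eqref{upper} and \eqref{scale}, this proves \eqref{E2}. It also shows that the second term tends to zero as $\tau\to0$ and then $\e\to0$.

In the same limit $\sigma_{\e,\tau}\to\sigma_*$ in $L^2(\Sigma\times\R)$. Indeed, convergence holds on almost every line, and $\int_\R\sigma_{\e,\tau}^2dz\le c'(1+\varphi^{-1})$ with $c'$ independent of $\e$. This proves \eqref{profile}.

The expansion \eqref{E2} cannot simply be differentiated. To obtain \eqref{Q2} we instead prove that
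\begin{equation}\label{amp}
\beta\sqrt{2U_\tau}+\tfrac34\gamma U^{2/3}\tau^{1/3}=|C|+o(\tau^{1/3}).
\end{equation}
Since $\beta\sqrt{2U}=|C|$, this gives $|C|U_\tau=|C|U-\frac32\gamma U^{5/3}\tau^{1/3}+o(\tau^{1/3})$, and \eqref{Q2} then follows from \eqref{mass}.

{\bf Step 4. The inequality $\ge$ in \eqref{amp}.} Compare $v$ with $v+\theta\psi$ and let $\theta\to0^+$. Since $\D$ is sublinear,
\begin{equation}\label{add}
\int\psi\,dx\le\frac{\D(\psi)}\tau+\tau\int\nabla v\cdot\nabla\psi\,dx.
\end{equation}
We use the function $\psi$ of Step 1 with $\omega(t)=t$, $p(t)=2t-1$, and $\zeta=\sqrt{2U_\tau/m}$ on $K$. The estimates of Step 1 are uniform for this family of functions $\zeta$.

Along each normal segment, $\psi$ decreases linearly from one to zero over a length $\ell:=f_0-f_1$, and $|f_t|\le\ell$. The oscillation of $v$ is at most $U_\tau$. So the normal components contribute to $\int\nabla v\cdot\nabla\psi$ at most
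\[
U_\tau\int_{\partial C}\ell^{-1}+c'\|\nabla v\|_{L^1},
\]
where the last term accounts for the Jacobian. The orthogonal components contribute at most
\[
c'\|\nabla v\|_{L^2}\Big(\int_{\partial C}\frac{|\nabla f_0|^2+|\nabla f_1|^2}\ell\Big)^{1/2}=O(\tau^{-1/2}\tau^{1/6}).
\]
Hence \eqref{add}, \eqref{thick} and \eqref{Dpsi} give
\begin{align*}
|C|\le{}&\int_K\Big(\frac{m\zeta}2+\frac{U_\tau}\zeta\Big)\\
&+\tau^{1/3}\Big(\frac12\int_0^1\St(p\varphi_1+\eta t\varphi_0)\,dt+\int_\Sigma\frac U{2\varphi_1+\eta\varphi_0}\Big)+o(\tau^{1/3}).
\end{align*}
The integral over $K$ equals $\beta\sqrt{2U_\tau}$. As $\varphi_1\to b$ and $\eta\to0$, the coefficient of $\tau^{1/3}$ tends to $\frac16\St(b)+\frac U2\int_\Sigma b^{-1}=\frac34\gamma U^{2/3}$, as required.

{\bf Step 5. The inequality $\le$ in \eqref{amp}.} Let $\Theta\in C^1$ be increasing with $\Theta(0)=0$. For small $\theta>0$, the coarea formula gives $\D(v-\theta\Theta(v))=\D(v)-\theta\D(\Theta(v))$. By minimality,
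\begin{equation}\label{remove}
\frac{\D(\Theta(v))}\tau+\tau\int\Theta'(v)|\nabla v|^2dx\le\int\Theta(v)\,dx.
\end{equation}
By monotone convergence this remains true for
\[
\Theta(t):=\sqrt{U_\tau}-\sqrt{U_\tau-t},
\]
with the second integrand set to zero on $\{v=U_\tau\}$. In particular $\D(\Theta(v))=O(\tau)$. So by \eqref{levels}, the right-hand side of \eqref{remove} equals $\sqrt{U_\tau}|C|+O(\tau^{1/2})$. We bound the left-hand side from below on normal segments, using \eqref{levels} once more.

For $y\in K$, parametrize the inner normal segment by the depth $s$ and put $w:=\sqrt{U_\tau-v}$. Up to a factor $1+O(\tau^{2/3})$, the contribution of this segment is at least
\[
e(y):=\int_0^{\tau^{2/3}}\frac{mw}\tau+\frac{\tau|v'|^2}{2w}\,ds\ge\sqrt{2m}\int_0^{\tau^{2/3}}|v'|\,ds.
\]
If $e(y)\le\sqrt{2m}\,U_\tau$, then $w=O(\tau^{1/3})$ at some point of the segment, because $\min_Km>0$. Since $v=0$ at $s=0$, in either case $e(y)\ge\sqrt{2m}\,U_\tau-O(\tau^{2/3})$.

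Up to the same factor, the segments through $\Sigma$ contribute at least $\tau^{1/3}$ times
\begin{equation}\label{free}
\int_\Sigma\int_{-R}^Rq_\e|z|\,\big|\Theta(W_\tau)-\sqrt{U_\tau}\chi_{\{z<0\}}\big|+\Theta'(W_\tau)|\partial_zW_\tau|^2\,dz.
\end{equation}
Note that $\int_\R\sigma_*\,dz=U$ and $0\le W_\tau\le U_\tau\to U$. Hence, by \eqref{profile}, every sequence $\tau\to0$ has a subsequence along which
\[
\partial_zW_\tau\to-\sigma_*\qquad\text{and}\qquad W_\tau\to W_*:=\int_z^\infty\sigma_*\qquad\text{a.e. in }\Sigma\times\R.
\]
Apply Fatou's lemma to \eqref{free}, and then let $R\to\infty$ and $\e\to0$. With $\Theta_*(t):=\sqrt U-\sqrt{U-t}$, an integration by parts in the first term gives the lower bound
\[
\int_\Sigma\int_{-b}^b\Theta_*'(W_*)\,\sigma_*\Big(\frac{q_*z^2}2+\sigma_*\Big)dz=\sqrt U\int_\Sigma\frac{q_*b^2}2=\tfrac34\gamma U^{7/6}.
\]
Here we used $\sigma_*=\frac12q_*(b^2-z^2)_+$ and $q_*b^2/2=3U/(4b)$. Altogether, \eqref{remove} implies
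\[
\sqrt2\,\beta U_\tau+\tfrac34\gamma U^{7/6}\tau^{1/3}\le\sqrt{U_\tau}|C|+o(\tau^{1/3}).
\]
Division by $\sqrt{U_\tau}$ completes the proof of \eqref{amp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stop}]
Let $u\in H^1_0(\Omega)$ and $j:=J_h(|u|)$. If $j\le1$, the planar Sobolev inequality and \eqref{rem} give
\[
\|u\|_{L^2}\le c'\|\nabla u\|_{L^1}=c'\big(\D(|u|)+h\|u\|_{L^1}\big)\le c'j^{2/3}.
\]
If $j\ge1$, Poincar\'e's inequality gives $\|u\|_{L^2}\le c'j^{1/2}\le c'j^{2/3}$. Thus $J_h(|u|)\ge c\|u\|_{L^2}^{3/2}$ in all cases.

Testing \eqref{flow} with the zero function, we find that for a.e.\ $t>0$
\[
\frac12\frac d{dt}\|u\|_{L^2}^2\le-J_{\lambda(t)}(u)\le-J_h(|u|)\le-c\|u\|_{L^2}^{3/2}.
\]
So $\|u(t)\|_{L^2}^{1/2}$ decreases at a rate of at least $c/2$ until it vanishes, and it stays zero afterwards.
\end{proof}

\end{document}
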